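# A short proof of the edge bound for unbalanced bipartite 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ouyang and Dong proved that a bipartite 1-planar graph with $n$ vertices and parts of sizes $2\le x\le y$ has at most $2n+4x-12$ edges, and that this is best possible. We give a half-page proof of the bound. It uses one redrawing move, one greedy pass through the vertices, and the bound $2n-4$ for bipartite planar graphs. The proof also shows that the bound is attained exactly when $y\ge 6x-12$.

## 1. Introduction

All graphs are finite and simple. A drawing in the plane is *1-planar* if every edge is crossed at most once, and a graph is 1-planar if it has such a drawing. As in [3], no edge crosses itself, and edges with a common end do not cross.

**Theorem.** Let $G$ be a bipartite 1-planar graph with parts $X$ and $Y$ of sizes $x\ge 2$ and $y$. Then
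$$
|E(G)|\;\le\;2y+6x-12\;=\;2|V(G)|+4x-12 .
$$
For given $x\ge2$ and $y$, some such graph attains equality if and only if $y\ge 6x-12$.

This contains the main theorem of [3] in full. The assumption $x\le y$ made there is not needed.

### Previous work

Karpov [4] proved that a bipartite 1-planar graph on $n\ge4$ vertices has at most $3n-8$ edges. For parts of sizes $2\le x\le y$, Czap, Przybyło and Škrabuľáková [2] proved the bound $2n+6x-16$. For $x\ge3$ and $y\ge 6x-12$ they constructed graphs with $2n+4x-12$ edges, and conjectured that these are optimal. We know of two earlier routes to the matching upper bound.

**Huang, Ouyang and Dong [3]** proved the conjecture using an auxiliary plane multigraph on $X$ with one edge for each crossing. They exclude separating 2-cycles by induction and analyse the remaining parallel edges. They then classify the drawings inside triangular faces, using the fact that $K_{3,7}$ is not 1-planar, and combine two refined Euler counts.

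**Biedl and Wittnebel [1]**, in work on matchings, proved the following lemma. Let $T$ be a non-empty independent set of vertices of degree at least 3 in a 1-planar graph with vertex set $V$, and let $T_d$ consist of those of degree $d$. Then
$$
2|T_3|+\sum_{d\ge4}(3d-6)|T_d|\le 12|V\setminus T|-24 .
$$
The upper bound follows by deleting the vertices of $Y$ of degree at most 2 and letting $T$ be the rest of $Y$. This is the shortest earlier route that we know. Their proof first saturates the drawing with uncrossed edges, allowing parallel edges but no bigons. It then inserts auxiliary vertices into certain regions and applies a charging scheme with three edge weights. Vertices of degree 3 with exactly one uncrossed edge need a separate analysis. Their lemma gives more information about vertices of degree at least 4 than the Theorem does, and we neither use nor reprove it.

### What is new

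The contribution of this note is the proof in Section 2. Both earlier proofs add auxiliary structure to the drawing and study the resulting faces. We instead extract a plane subgraph greedily, and the sharp constant comes from the inequality $2d-3\le 3(d-2)$ for $d\ge3$. There are no multigraphs, auxiliary vertices, face analysis or charging. The only fact quoted is the following textbook consequence of Euler's formula, and it is applied once.

> **(E)** A simple bipartite planar graph with $n\ge3$ vertices has at most $2n-4$ edges.

Drawing a new arc alongside two crossing edges is a standard device, used in [1, 2, 3]. In particular, [1] uses it to add uncrossed edges at the vertices of $T$. Our Step 1 is a variant that exchanges edges and so keeps the graph simple. Step 2 is modelled on the familiar greedy algorithm for independent sets. The extremal construction in Section 3 is that of [2], included for completeness.

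## 2. Proof of the upper bound

**Step 1. We may assume that every non-isolated vertex of $Y$ has an uncrossed edge.**

Fix a 1-planar drawing of $G$. Suppose that $v\in Y$ is not isolated and all its edges are crossed. Let one of them, $va$, cross the edge $wb$ at the point $p$, where $a,b\in X$ and $w\in Y$.

The segments $vp$ and $pb$ contain no other crossing, and they are consecutive around $p$. So there is an arc from $v$ to $b$, running closely alongside these two segments, that crosses nothing. Erase the edge $vb$ if it exists, and otherwise erase $va$. Then draw $vb$ along the new arc.

The result is a 1-planar drawing of a simple bipartite graph with the same parts, the same degrees in $Y$, and hence the same number of edges. It has fewer crossings, because a crossed edge was replaced by an uncrossed one. So after finitely many such moves no such vertex $v$ remains.

**Step 2. Extract a plane subgraph.**

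Go through the vertices of $Y$ in any order. At the turn of $v$, let $d_v$ be its degree in the current drawing.

- If $d_v\le2$, *discard* $v$: delete it and its edges.
- If $d_v\ge3$, *keep* $v$, and delete every edge that crosses an edge at $v$.

Discarding $v$ deletes at most 2 edges. Keeping $v$ deletes at most $d_v-1$ edges, because $v$ still has its uncrossed edge from Step 1 and each of its other edges is crossed at most once. After $v$ is kept, its $d_v$ edges are uncrossed, so they are never deleted.

Let $S$ be the set of kept vertices. What remains at the end is a plane bipartite graph on $X\cup S$ with $\sum_{v\in S}d_v$ edges. By (E), this number is at most $2(x+|S|)-4$, that is,
$$
\sum_{v\in S}(d_v-2)\le 2x-4 .
$$
(If $S$ is empty, this holds because $x\ge2$.) Adding up the remaining and the deleted edges gives
$$
\begin{aligned}
|E(G)|&\le \sum_{v\in S}d_v+\sum_{v\in S}(d_v-1)+2(y-|S|)\\
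&=2y+\sum_{v\in S}(2d_v-3)\\
&\le 2y+3\sum_{v\in S}(d_v-2)\qquad(\text{since } d_v\ge3 \text{ for } v\in S)\\
&\le 2y+6x-12 .
\end{aligned}
\tag{1}
$$
This proves the upper bound. ∎

## 3. When the bound is attained

**Equality requires $y\ge 6x-12$.** If equality holds throughout (1), then $d_v=2$ for every discarded vertex and $d_v=3$ for every kept vertex. Step 1 preserves the degrees in $Y$, and any vertex of $Y$ may be taken first in Step 2. So every vertex of $Y$ has degree 2 or 3 in $G$. The number of those of degree 3 is $|E(G)|-2y=6x-12$, and hence $y\ge 6x-12$.

**Equality is attained whenever $y\ge 6x-12$** (construction from [2]). For $x=2$, take the planar graph $K_{2,y}$. For $x\ge3$, take a triangulation of the sphere with vertex set $X$. It has $2x-4$ faces.

Regard each face as a Euclidean triangle $a_1a_2a_3$ with centroid $o$. For $i=1,2,3$, place a new vertex $v_i$ at the midpoint of $oa_i$, and join it to $a_1,a_2,a_3$ by straight segments. The edges $v_ia_i$ are uncrossed. For $i\ne j$, the edges $v_ia_j$ and $v_ja_i$ are two medians of the triangle $oa_ia_j$, and no other edge enters its interior. So these two edges cross each other once and cross nothing else.

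This gives $3(2x-4)=6x-12$ new vertices of degree 3. Alongside one edge of the triangulation, draw $y-(6x-12)$ uncrossed paths of length 2 between its ends, each with a new middle vertex. Finally, delete the edges of the triangulation. The result is a bipartite 1-planar graph with parts of sizes $x$ and $y$, and its number of edges is
$$
3(6x-12)+2(y-6x+12)=2y+6x-12 .
$$
This completes the proof of the Theorem. ∎

**Remark.** Section 2 uses the global topology of the plane only through (E). On a closed surface of Euler characteristic $\chi$, (E) holds with $2(n-\chi)$ in place of $2n-4$. The same proof therefore gives $|E(G)|\le 2y+6(x-\chi)$ for bipartite graphs with $x\ge 2$ drawn on that surface with at most one crossing per edge.
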